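\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Rr}{\mathcal{R}}

\begin{document}

\title{Quadratic polynomials with many $S$-unit values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a quadratic polynomial $f\in\Z[x]$ with distinct roots and a set $S$ of $s$ primes, let $T_f(S)$ be the number of positive integers $x$ such that all prime factors of $f(x)$ lie in $S$. St{\o}rmer proved in 1897 that this number is finite for $x(x+1)$ and for $x^2+1$. For the first polynomial, Konyagin and Soundararajan showed that it can be as large as $\exp(s^{1/16})$, by an argument that depends on having two linear factors. We treat the irreducible case. For every fixed irreducible quadratic $f$ and every large $s$, we find a set $S$ of $s$ primes with
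\[T_f(S)>\exp\big(s^{1/22}\big).\]
All but a bounded number of the elements of $S$ are among the first $s$ primes. We also show that infinitely many integers $n$ have more than $\exp((\log n)^{1/22})$ divisors of the form $f(x)$.
\end{abstract}

\maketitle

\section{Introduction}
Let $f\in\Z[x]$ be a quadratic polynomial with distinct roots. Given a set $S$ of $s$ primes, put
\[T_f(S)\coloneqq\#\{x\in\N\colon p\mid f(x)\Rightarrow p\in S\}.\]
This is the number of solutions of a generalized Ramanujan--Nagell equation. Using the theory of Pell's equation, St{\o}rmer \cite{Sto97} proved that it is finite for $f(x)=x(x+1)$ and for $f(x)=x^2+1$. Evertse's theorem on unit equations \cite{Eve84}, applied in the splitting field of $f$, gives
\[T_f(S)\le\exp(O_f(s))\]
in general. One would like to know how large $T_f(S)$ can really be, and in the first place whether it is bounded by a power of $s$.

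If the polynomial may change with $s$, then there is no such bound. Erd\H{o}s, Stewart and Tijdeman \cite{EST88} constructed, for each large $s$, a quadratic $f$ and a set $S$ with
\begin{equation}\label{eq:EST}
T_f(S)\ge\exp\big(s^{1/2+o(1)}\big),
\end{equation}
and further examples were given by Moree and Stewart \cite{MS90}. In these constructions the polynomial is itself selected by the pigeonhole principle, so they give no information about a polynomial prescribed in advance.

For a prescribed polynomial, most of the work concerns $x(x+1)$. It began with the related divisor function
\[\tau_f(n)\coloneqq\#\{x\in\N\colon f(x)\mid n\},\]
which is at most $T_f(S)$ when $S$ is the set of primes dividing $n$. For $f(x)=x(x+1)$, Erd\H{o}s and Hall \cite{EH78} found values of $\tau_f(n)$ as large as a fixed power of $\log n$, and Balog, Erd\H{o}s and Tenenbaum \cite{BET90} went beyond every such power. Konyagin and Soundararajan \cite{KS07} then produced arbitrarily large sets $S$ with
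\begin{equation}\label{eq:KS}
T_{x(x+1)}(S)\ge\exp\big(s^{1/16}\big).
\end{equation}
The right-hand side was improved to $\exp(s^{1/6-\epsilon})$ by Harper \cite{Harper11}, and to $\exp(s^{1/5}/\log s)$ by Ha and Soundararajan \cite{HS20}.

All of these arguments handle the factors $x$ and $x+1$ separately, and they do not apply to St{\o}rmer's other polynomial $x^2+1$. For that polynomial, the theorems of Dartyge \cite{Dar96} and Harman \cite{Harman08} on smooth values give lower bounds that are fixed powers of $s$. We know of no earlier superpolynomial lower bound for any fixed irreducible $f$.

Here we show that an inequality of the shape \eqref{eq:KS} holds for every irreducible quadratic. In particular, $T_f(S)$ is not polynomially bounded for any such $f$. We do not reach the exponent $1/2$ in \eqref{eq:EST}, which is plausibly the truth for a fixed polynomial as well.

\begin{thm}\label{thm:main}
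There is an absolute constant $C_0\in\N$ with the following property. Let $f\in\Z[x]$ be a quadratic polynomial that is irreducible over $\Q$. For every sufficiently large $s$, there is a set $S$ of $s$ primes, containing the first $s-C_0$ primes, such that
\begin{equation}\label{eq:main}
T_f(S)>\exp\big(s^{1/22}\big).
\end{equation}
Moreover, there are infinitely many $n$ with
\begin{equation}\label{eq:maindiv}
\tau_f(n)>\exp\big((\log n)^{1/22}\big).
\end{equation}
\end{thm}

\section{An overview of the Konyagin--Soundararajan argument}\label{sec:overview}
We describe the counting scheme behind \eqref{eq:KS} in a form that makes sense for any quadratic $f$. This section is informal, and the proof does not depend on it. The plan is to make many values $f(x)$ divisible by large divisors of a primorial, and then to select a popular value of the cofactor. Pigeonhole arguments of this kind go back at least to Prachar's work on shifted primes \cite{Pra55}.

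Fix $\beta\in(0,1)$, let $y$ be large, and put $L=\exp(y^\beta)$. About $L^{1-\beta}$ divisors $\ell$ of $\prod_{p\le y}p$ have size close to $L$. If $f$ has a root modulo each of them, we expect the number of pairs $(x,\ell)$ with $x\asymp X$ and $\ell\mid f(x)$ to be about
\begin{equation}\label{eq:expected}
L^{1-\beta}\cdot\frac{X}{L}.
\end{equation}
The cofactor $u=f(x)/\ell$ has only about $X^2/L$ possible values, so one of them should occur about $L^{1-\beta}/X$ times. If $X=L^{1-\eta}$ with $\eta>\beta$, this is a positive power of $L$. Taking for $S$ the primes up to $y$ together with those dividing $u$, we would get $T_f(S)\ge\exp(s^{\beta+o(1)})$.

The difficulty is to justify \eqref{eq:expected}. The modulus $\ell$ exceeds the length of the range of $x$ by a power of $L$, and the moduli form a set of density only $L^{-\beta}$. When $f(x)=x(x+1)$, one writes $\ell=\ell_1\ell_2$ with $\ell_1\mid x$ and $\ell_2\mid x+1$, and detects the second condition with Dirichlet characters modulo $\ell_2$. For irreducible $f$ there is no such splitting.

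We use instead the parametrization of the roots of a quadratic congruence by a binary quadratic form, which leads to Kloosterman sums as in the work of Hooley \cite{Hoo67}. Following Iwaniec \cite{Iwa78}, we factor the modulus and apply Cauchy's inequality to one factor; see \cite{DFI95,Mer23} for later developments of this method. The resulting estimate saves a power of $L$ and allows each factor to range over an arbitrary set that is not too small. When $\beta$ is small, this saving makes up for the sparseness of the moduli.

\section{Roots to large sparse moduli: Proof of Theorem \ref{thm:main}}
Write $f(x)=ax^2+bx+c$, where we may assume that $a>0$. Implied constants may depend on $f$, and on $\epsilon$ where it appears. We write $e(t)=e^{2\pi it}$, and a bar in the numerator of a fraction denotes an inverse modulo the denominator. Put
\[D\coloneqq b^2-4ac,\qquad g\coloneqq2a,\qquad F(A,B)\coloneqq A^2-g^2DB^2.\]
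Since $f$ is irreducible, $D$ is not a square.

There is a constant $\kappa=\kappa(f)\ge1$ such that every positive integer $m$ represented by $F$ has a representation with $|A|,|B|\le\kappa\sqrt{m/2}$. This is clear for $D<0$. For $D>0$, let $\xi>1$ be the unit given by the fundamental solution of Pell's equation $F=1$. Multiplying $A+gB\sqrt D$ by a power of $\xi$, we can place its absolute value in $[\sqrt m,\xi\sqrt m)$, and then its conjugate has absolute value at most $\sqrt m$.

For $M\ge2$, let $\Rr(M)$ be the set of $(A,B)\in\Z^2$ with
\[|A|\le\kappa\sqrt M,\quad 1\le B\le\kappa\sqrt M,\quad\gcd(A,gB)=1,\quad M<F(A,B)\le2M.\]
Thus $\#\Rr(M)\ll M$. If $(A,B)\in\Rr(M)$ and $m=F(A,B)$, then $\gcd(m,gB)=1$, and we define a residue class $r=r(A,B)$ modulo $m$ by
\begin{equation}\label{eq:root}
g^2Br\equiv A-gbB\pmod m.
\end{equation}
Squaring the congruence $gB(gr+b)\equiv A$ gives $(gr+b)^2\equiv D\pmod m$. As $(gr+b)^2-D=4af(r)$ and $\gcd(m,4a)=1$, it follows that $m\mid f(r)$.

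Fix a smooth function $w$ supported in $[1,2]$, with $0\le w\le1$ and $\widehat w(0)>0$, where $\widehat w(t)=\int w(v)e(-tv)\,dv$. The next proposition is our substitute for \eqref{eq:expected}. We first deduce the theorem from it, and prove it at the end of the section.

\begin{prop}\label{prop:bilinear}
Let $M,N\ge2$ and $M\le X\le MN$, and put $H\coloneqq MN/X$. Let $\Mm\subseteq(M,2M]$ and $\Nn\subseteq(N,2N]$ be nonempty sets of integers with $\gcd(m,n)=1$ for all $m\in\Mm$ and $n\in\Nn$. Suppose that for each $m\in\Mm$ we are given $(A,B)\in\Rr(M)$ with $F(A,B)=m$, and put $r_m\coloneqq r(A,B)$. For each $n\in\Nn$, let $r_n$ be any residue class modulo $n$. Then for every $\epsilon>0$,
\[
\sum_{m\in\Mm}\sum_{n\in\Nn}\ \sum_{\substack{x\equiv r_m\ (\mathrm{mod}\ m)\\ x\equiv r_n\ (\mathrm{mod}\ n)}}w\left(\frac xX\right)=Z\left(1+O\big((MN)^\epsilon E^{1/2}\big)\right),
\]
where
\[Z\coloneqq X\widehat w(0)\sum_{m\in\Mm}\sum_{n\in\Nn}\frac1{mn}\asymp\frac{\#\Mm\,\#\Nn}{H},\qquad E\coloneqq\frac{MH}{\#\Mm\,\#\Nn}+\frac{H^2M^{3/4}N}{\#\Mm}.\]
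\end{prop}

We begin by choosing the moduli. Set
\[\beta\coloneqq0.046,\quad\eta\coloneqq0.0461,\quad\mu\coloneqq0.9078,\quad\nu\coloneqq0.0922,\quad\delta\coloneqq10^{-5},\]
so that $\mu+\nu=1$. Let $y\to\infty$, and put
\[L\coloneqq\exp(y^\beta),\qquad X\coloneqq L^{1-\eta}.\]

Consider the group of proper equivalence classes of primitive binary quadratic forms of discriminant $4g^2D$, taken positive definite if $D<0$. Let $h_0$ be its order. Its identity is the class of $F$. By the prime number theorem for progressions, $\gg y/\log y$ primes $p\in(y/2,y]$ have $(D/p)=1$. For large $y$ they do not divide $g$, and each is represented by some class. Hence a single class represents $\gg y/\log y$ of them. Divide these primes into two disjoint sets $\Pp_1$ and $\Pp_2$, each of size $\gg y/\log y$. By composition of forms, a product of $t$ of these primes is represented by $F$ whenever $h_0\mid t$.

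Let $t$ be the least multiple of $h_0$ exceeding $\mu\log L/\log y$. Every product of $t$ distinct primes from $\Pp_1$ lies in $(2^{-t}y^t,y^t]$, and so has size $L^{\mu+o(1)}$. The number of such products is
\[\binom{\#\Pp_1}{t}\ge\left(\frac{\#\Pp_1}{t}\right)^t=y^{(1-\beta+o(1))t}=L^{(1-\beta)\mu+o(1)}.\]
They are covered by $t=L^{o(1)}$ intervals of the form $(M,2M]$. Let $\Mm$ consist of the products in the most popular interval. Each $m\in\Mm$ can be written as $F(A,B)$ with $|A|\le\kappa\sqrt M$ and $0\le B\le\kappa\sqrt M$. Since $m>1$ is squarefree and prime to $g$, we have $B\neq0$ and $\gcd(A,gB)=1$. Thus $(A,B)\in\Rr(M)$. We fix one such pair for each $m$, and with it the root $r_m$ of $f$ modulo $m$.

Construct $\Nn\subseteq(N,2N]$ in the same way, with $\Pp_2$ and $\nu$ in place of $\Pp_1$ and $\mu$, and choose a root $r_n$ of $f$ modulo each $n\in\Nn$. We now have
\begin{equation}\label{eq:sizes}
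\begin{aligned}
M&=L^{\mu+o(1)},&\qquad\#\Mm&\ge L^{(1-\beta)\mu+o(1)},\\
N&=L^{\nu+o(1)},&\#\Nn&\ge L^{(1-\beta)\nu+o(1)}.
\end{aligned}
\end{equation}
In particular, $M\le X\le MN$ and $H=L^{\eta+o(1)}$, and the main term in Proposition \ref{prop:bilinear} satisfies
\begin{equation}\label{eq:Z}
Z\ge L^{1-\beta-\eta+o(1)}.
\end{equation}

Let $\mathcal{T}$ be the set of triples $(x,m,n)\in\Z\times\Mm\times\Nn$ with $X\le x\le2X$, $x\equiv r_m\pmod m$ and $x\equiv r_n\pmod n$. Give each triple the weight $w(x/X)$. Every triple satisfies $mn\mid f(x)$. To limit the number of large primes in the cofactor, we sieve $\mathcal{T}$ before applying the pigeonhole principle.

Let $d\le L^\delta$ be squarefree with no prime factor up to $y$, and let $\rho(d)$ be the number of roots of $f$ modulo $d$. Then $d$ is prime to every element of $\Mm\cup\Nn$. For each root modulo $d$, we combine it with the classes $r_n$ and apply Proposition \ref{prop:bilinear} to $\Mm$ and $\{dn\colon n\in\Nn\}$. This replaces $N,H,Z$ by $dN,dH,Z/d$. By \eqref{eq:sizes}, the two terms of $E$ are at most $L^{e_1+o(1)}$ and $L^{e_2+o(1)}$, where
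\begin{equation}\label{eq:exponents}
\begin{aligned}
e_1&=\mu+\eta-(1-\beta)+\delta=-9\delta,\\
e_2&=2\eta+\tfrac34\mu+\nu-(1-\beta)\mu+3\delta=-0.0007612<-9\delta.
\end{aligned}
\end{equation}
Taking $\epsilon$ small, we obtain
\begin{equation}\label{eq:level}
\sum_{\substack{(x,m,n)\in\mathcal{T}\\ d\mid f(x)}}w\left(\frac xX\right)=\frac{\rho(d)}{d}Z+R_d,\qquad R_d\ll ZL^{-4\delta},
\end{equation}
uniformly in $d$.

The function $\rho$ is multiplicative, and $\rho(p)\le2$ for $p>y$. The fundamental lemma of the sieve in dimension two \cite[Fundamental Lemma 6.3]{IK04} therefore supplies an absolute constant $v_0\ge1$ with the following property. If $z\coloneqq L^{\delta/v_0}$, then the triples for which $f(x)$ has no prime factor in $(y,z]$ have total weight at least
\[\frac Z2\prod_{y<p\le z}\left(1-\frac{\rho(p)}p\right)-\sum_{d\le L^\delta}|R_d|,\]
where $d$ runs over squarefree products of primes in $(y,z]$. By Mertens' theorem and \eqref{eq:level}, this is $\gg Z/(\log L)^2$. Since $w\le1$, we see from \eqref{eq:Z} that at least $L^{1-\beta-\eta+o(1)}$ triples survive.

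For each surviving triple, $u\coloneqq f(x)/(mn)$ is a positive integer with
\[u\ll\frac{X^2}{MN}=L^{1-2\eta+o(1)}.\]
Hence a single value $u\le L$ arises from at least
\[L^{\eta-\beta+o(1)}=L^{10\delta+o(1)}\ge L^\delta\]
of them. These triples have distinct values of $x$. Indeed, $x$ and $u$ determine $mn$, which determines $m$ and $n$ because $\Pp_1$ and $\Pp_2$ are disjoint. We have shown that
\begin{equation}\label{eq:conclusion}
\tau_f(n_y)\ge\exp\big(\delta y^{0.046}\big),\qquad\text{where}\quad n_y\coloneqq u\prod_{p\le y}p.
\end{equation}
Since $\log n_y\sim y$ and $0.046>1/22$, this proves \eqref{eq:maindiv}.

Every prime factor of $u$ that exceeds $y$ also exceeds $z$. As $u\le L$, there are at most $C_0\coloneqq\lceil v_0/\delta\rceil$ such primes. Given a large $s$, let $y$ be the $(s-C_0)$th prime, so that $y\ge s$. Then $n_y$ has at most $s$ distinct prime factors. Any set $S$ of $s$ primes containing them includes the first $s-C_0$ primes, and satisfies \eqref{eq:main} by \eqref{eq:conclusion}.

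It remains to prove Proposition \ref{prop:bilinear}. The cancellation comes from the following variant of Hooley's estimate \cite{Hoo67}, in which we allow an arbitrary periodic weight.

\begin{lem}\label{lem:weyl}
Let $M\ge2$, let $q\in\N$, and let $k$ be a nonzero integer. Let $\Phi\colon\Z\to\mathbb{C}$ have period $q$, satisfy $|\Phi|\le1$, and vanish at the integers not prime to $q$. Then, with $m=F(A,B)$,
\[\sum_{(A,B)\in\Rr(M)}\Phi(m)\,e\left(\frac{k\overline q\,r(A,B)}{m}\right)\ll(Mq|k|)^\epsilon M^{3/4}q^{1/2}+\frac{|k|M^{1/2}}{q}.\]
\end{lem}

\begin{proof}
We use Weil's bound \cite[Corollary 11.12]{IK04} in the form
\[|\mathrm{Kl}(j,l;V)|\le\tau(V)\gcd(l,V)^{1/2}V^{1/2},\qquad \mathrm{Kl}(j,l;V)\coloneqq\sum_{\substack{A\bmod V\\ \gcd(A,V)=1}}e\left(\frac{jA+l\overline A}{V}\right),\]
where $\tau$ is the usual divisor function. For any interval $I$ and any real $\theta$, Fourier inversion and summation of geometric series give
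\begin{equation}\label{eq:incomplete}
\begin{aligned}
\sum_{\substack{A\in I\\ \gcd(A,V)=1}}e\left(\frac{l\overline A}V+\theta A\right)
&=\frac1V\sum_{j\bmod V}\mathrm{Kl}(j,l;V)\sum_{A\in I}e\left(\Big(\theta-\frac jV\Big)A\right)\\
&\ll\tau(V)\gcd(l,V)^{1/2}V^{1/2}\left(\frac{|I|}V+\log2V\right).
\end{aligned}
\end{equation}

Consider a pair $(A,B)\in\Rr(M)$ with $\gcd(m,q)=1$, and put $K\coloneqq qg^2B$. Then $\gcd(K,m)=1$. By \eqref{eq:root} and the identity $\overline K/m+\overline m/K\equiv1/(Km)\pmod1$,
\[\frac{\overline q\,r(A,B)}m\equiv\frac{(A-gbB)\overline K}{m}\equiv-\frac{(A-gbB)\overline m}{K}+\frac{A-gbB}{Km}\pmod1.\]
The last fraction is $O(q^{-1}M^{-1/2})$. Dropping it changes the sum in the lemma by $O(|k|M^{1/2}/q)$.

Now fix $B$ and write $B=B_0B_1$, where $\gcd(B_0,qg)=1$ and every prime factor of $B_1$ divides $qg$. Put $Q\coloneqq qg^2B_1$, so that $K=QB_0$ and $\gcd(Q,B_0)=1$. Since $m\equiv A^2\pmod{B_0}$, we have
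\[e\left(-\frac{k(A-gbB)\overline m}{K}\right)=e\left(-\frac{k\overline Q\,\overline A}{B_0}\right)e\left(-\frac{k\overline{B_0}(A-gbB)\overline m}{Q}\right).\]
Let $\Psi(A)$ be $\Phi(m)$ times the last factor if $\gcd(A,gB_1)=\gcd(m,q)=1$, and let $\Psi(A)=0$ otherwise. Then $\Psi$ has period $Q$ and $|\Psi|\le1$. The terms with this value of $B$ contribute
\begin{equation}\label{eq:fixedB}
\sum_{\substack{A\in I_B\\ \gcd(A,B_0)=1}}\Psi(A)\,e\left(-\frac{k\overline Q\,\overline A}{B_0}\right),
\end{equation}
where $I_B$ is a union of at most two intervals of length $O(\sqrt M)$.

By Parseval's identity and Cauchy's inequality, we can write
\[\Psi(A)=\sum_{j\bmod Q}\psi_j\,e(jA/Q)\qquad\text{with}\qquad\sum_{j\bmod Q}|\psi_j|\le Q^{1/2}.\]
Applying \eqref{eq:incomplete} for each $j$, and using $B_0\ll\sqrt M$, we find that \eqref{eq:fixedB} is
\[\ll M^{1/2+\epsilon}(qB_1)^{1/2}\gcd(k,B_0)^{1/2}B_0^{-1/2}.\]
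We have $\sum_{B_0\le Y}\gcd(k,B_0)^{1/2}B_0^{-1/2}\le2\tau(|k|)Y^{1/2}$. Summing over $B_0\le\kappa\sqrt M/B_1$ therefore gives $O(\tau(|k|)M^{3/4+\epsilon}q^{1/2})$ for each $B_1$. Finally, the number of possible $B_1$ is at most
\[(\kappa\sqrt M)^\epsilon\prod_{p\mid qg}(1-p^{-\epsilon})^{-1}\ll(Mq)^\epsilon.\]
The lemma follows on adjusting $\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bilinear}]
The two congruences on $x$ define a single class $x_0$ modulo $mn$, with
\[\frac{x_0}{mn}\equiv\frac{\overline n\,r_m}m+\frac{\overline m\,r_n}n\pmod1.\]
By Poisson summation, the sum over $x$ equals
\[\frac X{mn}\sum_{h\in\Z}\widehat w\left(\frac{hX}{mn}\right)e\left(\frac{hx_0}{mn}\right).\]
The terms with $h=0$ add up to $Z$. Put $H_1\coloneqq H(MN)^\epsilon$. By the rapid decay of $\widehat w$, the terms with $|h|>H_1$ contribute $O((MN)^{-10})$ for each pair $(m,n)$. This is acceptable, since $1\le H\le N$ and $E\gg1/N$.

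In the remaining terms we separate the variables by means of
\[\frac X{mn}\,\widehat w\left(\frac{hX}{mn}\right)=\frac1n\int_0^{2X/M}w\left(\frac{mv}X\right)e\left(-\frac{hv}n\right)dv.\]
Taking the worst value of $v$, we see that they contribute $O(U/H)$, where
\[U\coloneqq\sum_{m\in\Mm}\Bigg|\sum_{n\in\Nn}\ \sum_{0<|h|\le H_1}\gamma_{n,h}\,e\left(\frac{h\overline n\,r_m}m+\frac{h\overline m\,r_n}n\right)\Bigg|\]
for certain coefficients $|\gamma_{n,h}|\le1$ that do not depend on $m$.

Insert the redundant condition $\gcd(n,m)=1$ in the inner sum. Then apply Cauchy's inequality, and extend the outer sum to all $(A,B)\in\Rr(M)$, with $m=F(A,B)$ and with $r(A,B)$ in place of $r_m$. Opening the square gives
\[U^2\le\#\Mm\sum_{n,n'\in\Nn}\ \sum_{0<|h|,|h'|\le H_1}\Bigg|\sum_{(A,B)\in\Rr(M)}\Phi(m)\,e\left(\frac{k\overline q\,r(A,B)}m\right)\Bigg|.\]
Here $q\coloneqq nn'$ and $k\coloneqq hn'-h'n$, while
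\[\Phi(m)\coloneqq e\left(\frac{h\overline m\,r_n}{n}-\frac{h'\overline m\,r_{n'}}{n'}\right)\]
if $\gcd(m,q)=1$, and $\Phi(m)\coloneqq0$ otherwise.

If $k=0$, then $h$ and $n'$ determine the nonzero integer $h'n$. By the divisor bound, there are $\ll(MN)^\epsilon H_1\#\Nn$ such quadruples, and each contributes $O(M)$. If $k\ne0$, then $|k|\le4H_1N$ and $N^2<q\le4N^2$. Since $H\le N$, Lemma \ref{lem:weyl} bounds the inner sum by $O((MN)^{O(\epsilon)}M^{3/4}N)$. Altogether,
\begin{align*}
U^2&\ll(MN)^{O(\epsilon)}\,\#\Mm\left(MH\#\Nn+H^2(\#\Nn)^2M^{3/4}N\right)\\
&=(MN)^{O(\epsilon)}(\#\Mm\,\#\Nn)^2E.
\end{align*}
Thus $U/H\ll(MN)^{O(\epsilon)}ZE^{1/2}$. As $\epsilon$ is arbitrary, this proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\section{Concluding remarks}
The limit of the method can be read off from \eqref{eq:exponents}. We need $\eta>\beta$ and $\nu>\beta+\eta$. Letting $\eta$ and $\nu$ approach $\beta$ and $2\beta$, and letting $\delta$ tend to $0$, we are left with the condition
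\[4\beta+\tfrac34(1-2\beta)<(1-\beta)(1-2\beta).\]
So $1/22$ may be replaced in Theorem \ref{thm:main} by any number less than
\[\frac{11-\sqrt{113}}8=0.04623\ldots,\]
with $C_0$ depending on that number.

This is far from what one expects. A random integer of size $X^2$, where $X=\exp(y^\beta)$, is free of prime factors exceeding $y$ with probability $X^{-2\beta+o(1)}$. If the values of $f$ behave in the same way, then every exponent below $1/2$ is admissible, even with $C_0=0$. Our argument does not give $C_0=0$, since it does not control the large prime factors of the popular cofactor. Nor does it extend to degree $k\ge3$, where the scheme of \S\ref{sec:overview} would need moduli larger than $X^{k-1}$.

We close with a consequence for arctangent identities such as Machin's formula $4\arctan\frac15-\arctan\frac1{239}=\frac\pi4$, the classical application of St{\o}rmer's theorem. Take $f(x)=x^2+1$, and let $S$ be as in Theorem \ref{thm:main}. If $x$ is counted by $T_f(S)$, then $x+i$ is a unit times a product of Gaussian primes lying above primes in $S$. Its argument is $\arctan(1/x)$, and conjugate Gaussian primes have opposite arguments. Hence $\arctan(1/x)$ lies in the $\Q$-span of $\pi$ and of one angle for each $p\in S$ with $p\equiv1\pmod4$. Since $2\in S$, this span has dimension at most $s$. By \eqref{eq:main}, there are therefore arbitrarily large finite sets $\mathcal{X}\subseteq\N$ for which
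\[\dim_\Q\operatorname{span}_\Q\{\arctan(1/x)\colon x\in\mathcal{X}\}<(\log\#\mathcal{X})^{22}.\]

\end{document}
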